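\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{vanderkam}{J.~VanderKam's Theorem}
\newtheorem*{burq}{N.~Burq and G.~Lebeau's Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[An explicit basis of nearly bounded spherical harmonics]{An explicit basis of nearly bounded spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~VanderKam proved in \cite{VK} that a random orthonormal basis of
spherical harmonics on $S^2$ almost surely has polylogarithmic
supremum norms and is quantum uniquely ergodic. We give a formula
for a basis with both properties. Its elements of degree $n$ are the
$2n+1$ cyclic rotations of one real harmonic, which is bounded by a
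constant multiple of $(\log n)^5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the normalized area measure on $S^2$, and let
$\mathcal H_n\subset L^2(\sigma)$ be the space of spherical harmonics
of degree $n$. It has the standard orthonormal basis $Y_m=Y_n^m$,
$|m|\le n$, in which $Y_m$ depends on the longitude $\phi$ through the
factor $e^{im\phi}$. Every $u\in\mathcal H_n$ with $\|u\|_2=1$
satisfies
\begin{equation}\label{e.trivial}
1\le \|u\|_\infty\le \sqrt{2n+1},
\end{equation}
and $Y_0$ attains the upper bound. The \emph{sup-norm problem} asks
how close to the lower bound a whole basis can stay.

A second measure of spreading is \emph{quantum unique ergodicity}
(QUE). An orthonormal basis of spherical harmonics has this property
if, for every classical pseudodifferential operator $B$ of order zero,
$\langle Bu,u\rangle$ tends to the Liouville average of the principal
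symbol of $B$ as $u$ runs through the basis. The main existence
results are the following.

\begin{vanderkam}(\cite{VK}, 1997) Almost every orthonormal basis of
spherical harmonics on $S^2$ is QUE, and its elements of degree
$n\ge2$ satisfy
\begin{equation}
\|u\|_\infty\lesssim(\log n)^2 .
\end{equation}
\end{vanderkam}

\begin{burq}(\cite{BL}, 2013) For almost every such basis,
\begin{equation}\label{e.bl}
\|u\|_\infty\lesssim(\log n)^{1/2}.
\end{equation}
\end{burq}

Toth and Zelditch \cite{TZ} asked whether some basis is uniformly
bounded. This question is open on $S^2$. On $S^d$, $d\ge3$, it has
recently been answered positively by He, Wang, Zhang and Zhu
\cite{HWZZ}, and independently for odd $d$ by Dai and Ran \cite{DR}.

The two theorems above do not exhibit any particular basis. There are
three natural places to look for one.

{\em 1. Hecke eigenfunctions.} The joint eigenfunctions of the
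Laplacian and the Hecke operators are expected to satisfy the
Lindel\"of-type bound $\|u\|_\infty\lesssim_\varepsilon
n^\varepsilon$. The method of Iwaniec and Sarnak \cite{IS} gives
$n^{5/12+\varepsilon}$, see \cite{VK}.

{\em 2. Unimodular coefficients.} Bourgain \cite{Bo} obtained a
bounded basis of holomorphic polynomials on $S^3$ by multiplying the
monomials by Rudin--Shapiro signs and applying a discrete Fourier
transform. We borrow this scheme, but need different coefficients.

{\em 3. Gaussian beams.} Han \cite{Han} showed that a sum of Gaussian
beams on $S^2$ is small if the poles of the beams do not cluster near
any great circle. This principle underlies our estimates as well. The
planar version of the resulting question on point sets is discussed
by Demeter and Zhang \cite{DZ}.

To our knowledge, no explicit basis of spherical harmonics on $S^2$
has been shown to satisfy even the bound $n^{\varepsilon}$. We
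construct one with a polylogarithmic bound.

Put $T(y)=\dist(y,\mathbb Z)$ and $\delta_k=2^{1-2^k}$. Define
functions on $\mathbb R$ by $f_0=0$ and
\begin{equation}\label{e.f}
f_{k+1}(y)=\frac16 f_k(y)+\frac{23}{30}\,\delta_k\,
T\Big(\frac y{\delta_k}\Big)+\frac{\delta_k}{30}\,
f_k\Big(\frac{2y}{\delta_k}\Big).
\end{equation}
Given $n\ge2$, let $k$ be the least integer with $\delta_k\le
n^{-1/2}$, and let $Q=\lceil\sqrt n\,\rceil$. Consider the curve
$\Gamma\subset S^2$ parametrized by
\begin{equation}\label{e.gamma}
\gamma(y)=\frac{P(y)}{|P(y)|},\qquad
P(y)=\Big(y,\ \tfrac12 f_k(y),\ 1-y\Big),\qquad 0\le y\le1 .
\end{equation}
Let $\vartheta_l$ be the polar angle of $\gamma(l/Q)$ and, for
$l\ge1$, let $\alpha_l$ be its longitude. We shall see that
$0=\vartheta_0<\dots<\vartheta_Q=\pi/2$. Hence the sets
\begin{equation*}
I_l=\{m\in\mathbb Z:\ n\cos\vartheta_l<m\le n\cos\vartheta_{l-1}\},
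\qquad 1\le l\le Q,
\end{equation*}
some of which may be empty, partition $\{1,\dots,n\}$. Set
\begin{equation}\label{e.eps}
\epsilon_m=\exp\Big(-im\alpha_l+\frac{2\pi i\,m^2}{2k+1}\Big),
\qquad m\in I_l .
\end{equation}

\begin{theorem}\label{t.main}
For every $n\ge2$, the functions
\begin{equation}\label{e.u}
u_{n,j}=\frac1{\sqrt{2n+1}}\Big(Y_0+2\operatorname{Re}\sum_{m=1}^n
\epsilon_m\,e^{2\pi i jm/(2n+1)}\,Y_m\Big),\qquad 0\le j\le 2n,
\end{equation}
form a real orthonormal basis of $\mathcal H_n$, and
\begin{equation}\label{e.main}
\|u_{n,j}\|_\infty\lesssim(\log n)^5 .
\end{equation}
Together with any orthonormal bases of $\mathcal H_0$ and
$\mathcal H_1$, they form a QUE basis of $L^2(S^2)$.
\end{theorem}

{\em Remark.} The function $f_k$ is a sum of $2^k-1\lesssim\log n$
dilates of $T$, and the index $l$ in \eqref{e.eps} can be found by
bisection. So each coefficient is computable to $O(\log n)$ digits in
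time polynomial in $\log n$. The method of conditional expectations
would instead give a search taking time polynomial in $n$, and no
formula. Our exponent $5$ is larger than the one in \eqref{e.bl}, and
the theorem does not answer the question of Toth and Zelditch.

The paper is organized as follows. In \S2 we show that only a small
part of $\Gamma$ can lie near a great circle. In \S3 we show that the
harmonic with coefficients $e^{-im\alpha_l}$ is made up of Gaussian
beams whose poles lie near $\Gamma$, and we deduce a bound for it. The
theorem is proved in \S4.

From now on, and in \eqref{e.main}, the constants $C$ and those
implied by ``$\lesssim$'' and ``$\approx$'' are absolute. Distances on
$S^2$ are geodesic. We use the Condon--Shortley signs: for $m\ge0$,
the function $(-1)^me^{-im\phi}Y_m$ is positive in a punctured
neighborhood of the north pole, and $Y_{-m}=(-1)^m\overline{Y_m}$.

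\section{The intersections of the curve with thin bands}

Call the intervals $[j\delta_k,(j+1)\delta_k]$, $j\in\mathbb Z$,
\emph{$k$-cells}. We have $\delta_0=1$, $\delta_{k+1}=\delta_k^2/2$
and $\frac16+\frac{23}{30}+\frac1{15}=1$. It follows by induction that
$f_k$ is even, $1$-periodic and $1$-Lipschitz, vanishes on
$\mathbb Z$, and is affine on every $k$-cell.

The functions $f_k$ belong to the Takagi class \cite{HY}. Varying the
slope at many scales in order to avoid lines is an idea that appears
in Gerver's lattice paths with few collinear points \cite{Ge} and in
Korsky's dyadic slope field \cite{Ko}. In \eqref{e.f}, the middle term
separates the slopes of the large copy of $f_k$ from those of the
small copies, so that a line can follow only one of the two kinds.
Doubling the number of scales then costs only a constant factor.

\begin{lemma}\label{l.cells}
For every $k\ge0$, every $t\in\mathbb R$ and every compact interval
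$J$, the number of $k$-cells in $[0,1]$ on which $f_k(y)-ty$ takes a
value in $J$ is at most
\begin{equation*}
C\,15^k\,\big(1+|J|/\delta_k\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $K_k$ be the least constant that can replace $C15^k$. There are
$1/\delta_k$ cells in all, so $K_k\delta_k\le1$. It suffices to prove
\begin{equation}\label{e.rec}
K_{k+1}\le 15K_k+C .
\end{equation}
Write $K=K_k$, $\delta=\delta_k$, $\delta'=\delta^2/2$ and
$h(y)=f_{k+1}(y)-ty$. Let $\mathcal N$ be the number of $(k+1)$-cells
in $[0,1]$ that meet $h^{-1}(J)$. By the symmetry $y\mapsto1-y$, we
may assume $t\ge0$. From \eqref{e.f} we get, almost everywhere,
\begin{equation}\label{e.slopes}
\begin{aligned}
\tfrac8{15}-t\le h'&\le1-t&&\text{on the left half of each $k$-cell},\\
h'&\le-\tfrac8{15}-t&&\text{on the right half of each $k$-cell}.
\end{aligned}
\end{equation}
If $h$ is monotone on such a half $H$, with $|h'|\ge\lambda>0$, then
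the number of $(k+1)$-cells in $H$ that meet $h^{-1}(J)$ is at most
\begin{equation}\label{e.mono}
2+\frac{|J\cap h(H)|}{\lambda\delta'},
\end{equation}
and it is zero when $h(H)$ misses $J$.

\smallskip
\emph{The case $0\le t\le\frac12$.} On each $k$-cell $E$, the function
$h$ increases on the left half and decreases on the right half. The
last term of \eqref{e.f} vanishes at the endpoints and at the midpoint
of $E$. Hence
\begin{equation*}
h(E)\subset g(E)+\big[0,\tfrac{23}{60}\delta\big],\qquad\text{where }
g(y)=\tfrac16f_k(y)-ty .
\end{equation*}
So if $h(E)$ meets $J$, then $g(E)$ meets a fixed interval of length
$|J|+\frac{23}{60}\delta$. The number of such cells $E\subset[0,1]$ is
therefore at most $\nu_0+\nu_1|J|/\delta$, where we may take
\begin{itemize}
\item $\nu_0=3.3K$ and $\nu_1=6K$, by the definition of $K$ applied
to $6g$;
\item $\nu_0=14$ and $\nu_1=30$ if $t\ge\frac15$, since then
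$g'\le-\frac1{30}$.
\end{itemize}
These bounds also apply when $J$ is a point. Thus no point lies in
more than $\nu_0$ of the sets $h(E)$, and
$\sum_E|J\cap h(E)|\le\nu_0|J|$. Summing \eqref{e.mono} over both
halves of all cells, we find
\begin{equation*}
\mathcal N\le4\nu_0+\big(\nu_0\,\omega(t)+2\nu_1\delta\big)
\frac{|J|}{\delta'},\qquad
\omega(t)=\frac1{\frac8{15}-t}+\frac1{\frac8{15}+t}.
\end{equation*}
For $t\le\frac15$ we have $\omega(t)\le\frac{48}{11}$, and the first
choice of $\nu_0,\nu_1$ gives
\begin{equation}\label{e.case1}
\mathcal N\le13.2K+(14.4K+12)\,|J|/\delta'.
\end{equation}
For $\frac15\le t\le\frac12$ we have $\omega(t)\le31$, and the second
choice gives
\begin{equation}\label{e.case2}
\mathcal N\le C(1+|J|/\delta').
\end{equation}

\smallskip
\emph{The case $t\ge\frac12$.} Let $H_j$ and $H_j'$ be the left and
right halves of the cell $[j\delta,(j+1)\delta]$. By \eqref{e.slopes},
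$h$ rises by at most $\delta/4$ across any subinterval of $H_j$, and
it falls by at least $\frac{31}{60}\delta$ across $H_j'$. Therefore
\begin{equation}\label{e.sep}
\min_{H_j}h-\max_{H_{j+1}}h\ge\frac{\delta}{60}.
\end{equation}
The intervals $h(H_j)$ are thus disjoint, and $J$ meets at most
$1+60|J|/\delta$ of them.

The substitution $y=j\delta+\delta z/2$ takes the $k$-cells of $[0,1]$
to the $(k+1)$-cells of $H_j$. It turns $h$ into
$\frac\delta{30}(f_k(z)-t_jz)+c_j$ for some real $t_j$ and $c_j$. So
$H_j$ contributes at most $K(1+15|J\cap h(H_j)|/\delta')$ to
$\mathcal N$, and it contributes nothing if $h(H_j)$ misses $J$. The
left halves together contribute at most
\begin{equation*}
K\Big(1+\frac{60|J|}\delta\Big)+15K\frac{|J|}{\delta'}
\le K+(15K+30)\frac{|J|}{\delta'} .
\end{equation*}

On $H_j'$ we have $h'\le-1$, and the endpoints of $h(H_j')$ lie in
$h(H_j)$ and $h(H_{j+1})$. By \eqref{e.sep}, the intervals $h(H_j')$
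with $j$ of a given parity are at least $\delta/60$ apart. Hence, by
\eqref{e.mono}, the right halves contribute at most
$4(1+60|J|/\delta)+2|J|/\delta'$. Altogether,
\begin{equation}\label{e.case3}
\mathcal N\le(15K+C)(1+|J|/\delta').
\end{equation}
Estimates \eqref{e.case1}, \eqref{e.case2} and \eqref{e.case3} prove
\eqref{e.rec}.
\end{proof}

In the rest of the paper, $k$ is again the least integer with
$\delta_k\le n^{-1/2}$. We record some properties of the curve
\eqref{e.gamma}. Since $|f_k(y)|\le y$ and $|f_k'|\le1$, we have
$\frac12\le|P|^2\le\frac54$ and $|P'|\le\frac32$. In particular,
$|\gamma'|\lesssim1$.

The function $R(y)=(y^2+\frac14f_k(y)^2)^{1/2}$ satisfies $R\approx y$
and $RR'=y+\frac14f_kf_k'\approx y$, so $R'\approx1$. The polar angle
of $\gamma(y)$ is $\arctan(R/(1-y))$, and its derivative is
$(R'(1-y)+R)/|P|^2\approx1$ almost everywhere. Consequently,
\begin{equation}\label{e.spacing}
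\vartheta_l-\vartheta_{l-1}\approx n^{-1/2},\qquad1\le l\le Q .
\end{equation}

Central projection takes great circles to lines, so Lemma
\ref{l.cells} has the following consequence on the sphere.

\begin{lemma}\label{l.band}
For every $x\in S^2$ and $r\ge n^{-1/2}$, the set
$\{p\in\Gamma:\ |x\cdot p|\le r\}$ can be covered by at most $C15^k$
caps of radius $Cr$.
\end{lemma}

\begin{proof}
We may assume $r\le1$. We claim that the set
$U=\{y\in[0,1]:|x\cdot P(y)|\le3r\}$ has measure $|U|\lesssim15^kr$.
Write
\begin{equation*}
x\cdot P(y)=\tfrac12x_2f_k(y)+(x_1-x_3)y+x_3 .
\end{equation*}
There are three possibilities.
\begin{itemize}
\item $|x_2|\ge\frac1{10}$. Divide by $x_2/2$ and apply Lemma
\ref{l.cells} with $|J|\le120r$. This gives
$|U|\lesssim15^k(\delta_k+r)\lesssim15^kr$.
\item $|x_2|<\frac1{10}$ and $|x_1-x_3|\ge\frac15$. Then $x\cdot P$ is
monotone, with slope at least $\frac3{20}$ in absolute value, so
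$|U|\le40r$.
\item $|x_2|<\frac1{10}$ and $|x_1-x_3|<\frac15$. Since $|x|=1$, we
have $|x_3|\ge\frac12$, and so $|x\cdot P|\ge\frac14$. Thus $U$ is
empty unless $r\ge\frac1{12}$.
\end{itemize}
This proves the claim.

Now choose a maximal $r$-separated subset of
$\{y:|x\cdot\gamma(y)|\le r\}$. Intersect with $[0,1]$ the open
intervals of radius $r/2$ about its points. The resulting intervals
are disjoint, lie in $U$, and have length at least $r/2$. So there are
at most $C15^k$ chosen points, and caps of radius $Cr$ about their
images under $\gamma$ form the required cover.
\end{proof}

\section{The expansion in Gaussian beams}

In this section we leave out the quadratic factor in \eqref{e.eps} and
estimate
\begin{equation}\label{e.v}
v=\sum_{l=1}^Q\sum_{m\in I_l}e^{-im\alpha_l}\,Y_m .
\end{equation}

\subsection*{The integral representation}
The facts in this subsection are classical. We derive them to fix the
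normalization. Let $p\in S^2$ have polar angle $\vartheta$ and
longitude $\alpha$. Put $c=\cos\frac\vartheta2$,
$s=\sin\frac\vartheta2$ and $\zeta=x_1+ix_2$, and define
\begin{equation*}
\ell_p(x)=2cs\,x_3-c^2e^{-i\alpha}\zeta+s^2e^{i\alpha}\overline\zeta .
\end{equation*}
Then $\ell_p(x)=-x\cdot(e_\vartheta+ie_\alpha)$, where
$e_\vartheta,e_\alpha$ is the coordinate orthonormal frame at $p$.
Hence $\ell_p^n\in\mathcal H_n$, and $|\ell_p(x)|^2=1-(x\cdot p)^2$ on
$S^2$. In particular, $\kappa=\|\ell_p^n\|_2$ does not depend on $p$,
and $\kappa^2=\int_0^1(1-z^2)^n\,dz\approx n^{-1/2}$. The
\emph{Gaussian beam with pole $p$} is $q_p=\ell_p^n/\kappa$. It
satisfies
\begin{equation}\label{e.beam}
|q_p(x)|\lesssim n^{1/4}e^{-n(x\cdot p)^2/2}.
\end{equation}

Expanding the $n$-th power gives
$q_p=\sum_m b_m\,c^{n+m}s^{n-m}e^{-im\alpha}Y_m$ with constants $b_m$.
The behavior at the north pole shows that $b_m>0$. Comparing
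coefficients in $\|q_p\|_2^2=(c^2+s^2)^{2n}$, we get
$b_m^2=\binom{2n}{n-m}$. Thus
\begin{equation*}
q_p=\sum_{|m|\le n}\beta_m(\vartheta)e^{-im\alpha}Y_m,\qquad
\beta_m(\vartheta)=\binom{2n}{n-m}^{1/2}c^{n+m}s^{n-m}.
\end{equation*}
Under $\sigma$, the variable $s^2$ is uniform on $[0,1]$, so
$\int\beta_m^2\,d\sigma=1/(2n+1)$. Integrating first in $\alpha$, we
obtain
\begin{equation}\label{e.repr}
v(x)=(2n+1)\int_{S^2}S(p)\,q_p(x)\,d\sigma(p),
\end{equation}
where
\begin{equation*}
S=\sum_{l=1}^QS_l,\qquad
S_l(p)=\sum_{m\in I_l}\beta_m(\vartheta)\,e^{im(\alpha-\alpha_l)} .
\end{equation*}

\subsection*{The concentration near the curve}

\begin{lemma}\label{l.S}
For all $p\in S^2$,
\begin{equation*}
|S(p)|\lesssim\frac{n^{1/4}}{1+\sqrt n\,\dist(p,\Gamma)} .
\end{equation*}
\end{lemma}

\begin{proof}
Let $1\le m\le n$ and $\tau_m=\arccos(m/n)$. The derivative of
$\log\beta_m$ vanishes at $\tau_m$, and
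\begin{equation*}
(\log\beta_m)''=-\frac{n+m}{4c^2}-\frac{n-m}{4s^2}\le-\frac n2 .
\end{equation*}
By Stirling's formula, $\beta_m(\tau_m)^2\lesssim(1+n-m)^{-1/2}$.
Therefore
\begin{equation}\label{e.beta}
\beta_m(\vartheta)\lesssim(1+n-m)^{-1/4}e^{-n(\vartheta-\tau_m)^2/4}.
\end{equation}

Fix $l$ with $I_l\ne\emptyset$, and put
\begin{equation*}
w_l=1+\sqrt n\,\vartheta_l,\qquad
a_l=\sqrt n\,|\vartheta-\vartheta_l|,\qquad
\psi_l=\dist(\alpha-\alpha_l,2\pi\mathbb Z).
\end{equation*}
For $m\in I_l$ we have $\vartheta_{l-1}\le\tau_m<\vartheta_l$. By
\eqref{e.spacing}, this gives
\begin{equation*}
\sharp I_l\lesssim w_l,\qquad
1+n-m=1+2n\sin^2(\tau_m/2)\approx w_l^2,\qquad
|\tau_m-\vartheta_l|\lesssim n^{-1/2}.
\end{equation*}
So \eqref{e.beta} yields
$\beta_m(\vartheta)\lesssim w_l^{-1/2}e^{-a_l^2/8}$ for $m\in I_l$.

The numbers $\beta_m(\vartheta)^2$ are binomial probabilities, so
$\beta_m(\vartheta)$ is unimodal in $m$. Its variation on $I_l$ is
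then at most twice its maximum there. Summation by parts gives
\begin{equation*}
|S_l(p)|\lesssim w_l^{-1/2}e^{-a_l^2/8}\min(w_l,\psi_l^{-1})
\lesssim\frac{n^{1/4}e^{-a_l^2/8}}{1+w_l\psi_l}.
\end{equation*}
We can travel from $\gamma(l/Q)$ to $p$ along a parallel and then
along a meridian. This shows that
$\sqrt n\,\dist(p,\Gamma)\le w_l\psi_l+a_l$, and hence
\begin{equation*}
|S_l(p)|\lesssim\frac{n^{1/4}}{1+\sqrt n\,\dist(p,\Gamma)}\,
(1+a_l)\,e^{-a_l^2/8}.
\end{equation*}
Finally, $\sum_l(1+a_l)e^{-a_l^2/8}\lesssim1$ by \eqref{e.spacing}.
\end{proof}

\subsection*{The supremum norm}

\begin{lemma}\label{l.v}
The harmonic \eqref{e.v} satisfies
$\|v\|_\infty\lesssim15^k\sqrt n\,\log n$.
\end{lemma}

\begin{proof}
Fix $x\in S^2$ and put $D(p)=\dist(p,\Gamma)+|x\cdot p|$. We have
\begin{equation*}
1+\sqrt n\,D(p)\le\big(1+\sqrt n\,\dist(p,\Gamma)\big)
\big(1+\sqrt n\,|x\cdot p|\big),
\end{equation*}
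and the last factor is at most $Ce^{n(x\cdot p)^2/4}$. So
\eqref{e.repr}, \eqref{e.beam} and Lemma \ref{l.S} give
\begin{equation}\label{e.int}
|v(x)|\lesssim n^{3/2}\int_{S^2}
\frac{e^{-n(x\cdot p)^2/4}}{1+\sqrt n\,D(p)}\,d\sigma(p).
\end{equation}

Let $r\ge n^{-1/2}$. If $D(p)\le r$, then the nearest point
$p'\in\Gamma$ is within distance $r$ of $p$ and satisfies
$|x\cdot p'|\le r$. By Lemma \ref{l.band}, the set $\{D\le r\}$ is
therefore covered by at most $C15^k$ caps of radius $Cr$.

The integral of $e^{-n(x\cdot p)^2/4}$ over one such cap is
$\lesssim r/\sqrt n$. Indeed, the cap meets each circle
$\{x\cdot p=z\}$, $|z|\le\frac12$, in a set of length $\lesssim r$,
and on the rest of the cap the integrand is at most $e^{-n/16}$. Thus
\begin{equation}\label{e.layer}
\int_{\{D\le r\}}e^{-n(x\cdot p)^2/4}\,d\sigma(p)
\lesssim\frac{15^k\,r}{\sqrt n}.
\end{equation}

Split the sphere into the set $\{\sqrt n\,D\le1\}$ and the sets
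$\{2^{\nu-1}<\sqrt n\,D\le2^\nu\}$, $\nu\ge1$. Only $O(\log n)$ of
them are nonempty. By \eqref{e.layer}, each contributes
$\lesssim15^k/n$ to the integral in \eqref{e.int}. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

The functions \eqref{e.u} are real. Put $\epsilon_0=1$ and
$\epsilon_{-m}=(-1)^m\overline{\epsilon_m}$. Then
\begin{equation}\label{e.full}
u_{n,j}=\frac1{\sqrt{2n+1}}\sum_{|m|\le n}
\epsilon_m\,e^{2\pi ijm/(2n+1)}\,Y_m .
\end{equation}
All the $\epsilon_m$ have modulus one, and the discrete Fourier matrix
is unitary. So the $u_{n,j}$ form an orthonormal basis of
$\mathcal H_n$.

\subsection*{The bound \eqref{e.main}}
Let $A=2k+1$. The sequence $e^{2\pi im^2/A}$ has period $A$, so
\begin{equation*}
e^{2\pi im^2/A}=\sum_{\nu=0}^{A-1}d_\nu\,e^{2\pi i\nu m/A},
\end{equation*}
where $\sum|d_\nu|^2=1$ and hence $\sum|d_\nu|\le\sqrt A$. Multiplying
the coefficient of each $Y_m$ by $e^{im\phi_0}$ rotates a harmonic
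about the $x_3$-axis. The sum in \eqref{e.u} is thus a combination of
$A$ rotations of $v$, with coefficients $d_\nu$. By
\eqref{e.trivial} applied to $Y_0$, and by Lemma \ref{l.v},
\begin{equation*}
\|u_{n,j}\|_\infty\le1+\frac{2\sqrt A\,\|v\|_\infty}{\sqrt{2n+1}}
\lesssim\sqrt{2k+1}\;15^k\log n\lesssim16^k\log n .
\end{equation*}
The minimality of $k$ gives $2^k\le2+\log_2n$, and \eqref{e.main}
follows.

\subsection*{Quantum unique ergodicity}
We use a standard fact, see \cite[Chapter 5]{Zw}. Every sequence of
normalized eigenfunctions with eigenvalues tending to infinity has a
subsequence along which $\langle Bu,u\rangle\to\int b\,d\mu$ for all
classical $B$ of order zero. Here $b$ is the principal symbol of $B$,
and $\mu$ is a probability measure on the unit cotangent bundle that
is invariant under the geodesic flow. We must show that every such
$\mu$ arising from our basis is the Liouville measure.

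The fibers of the map $(x,\xi)\mapsto p=x\times\xi\in S^2$ are exactly
the orbits of the geodesic flow. An invariant measure is therefore
determined by its image under this map, and the image of the Liouville
measure is $\sigma$. The functions $(p_1+ip_2)^hp_3^r$, with integers
$h,r\ge0$, and their conjugates span a dense subspace of $C(S^2)$. It
is enough to compute their integrals.

Let $L=-i\,x\times\nabla$ and $L_+=L_1+iL_2$. Then
\begin{equation*}
L_3Y_m=mY_m,\qquad L_+Y_m=\sqrt{(n-m)(n+m+1)}\;Y_{m+1}.
\end{equation*}
The operator $B=L_+^hL_3^r(1-\Delta)^{-(h+r)/2}$ has principal symbol
$(p_1+ip_2)^hp_3^r$. Put $G(z)=z^r(1-z^2)^{h/2}$. For fixed $h$ and
$r$, formula \eqref{e.full} gives, uniformly in $j$,
\begin{equation}\label{e.corr}
\langle Bu_{n,j},u_{n,j}\rangle=
\frac{e^{-2\pi ijh/(2n+1)}}{2n+1}\sum_{m=-n}^{n-h}
\epsilon_m\overline{\epsilon_{m+h}}\;G(m/n)+o(1).
\end{equation}
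For $h=0$, this tends to
$\frac12\int_{-1}^1z^r\,dz=\int p_3^r\,d\sigma$.

Let $h\ge1$. Since $k\to\infty$, we have $A>2h$ for large $n$. As long
as $m$ and $m+h$ both lie in one interval $\pm I_l$, the product
$\epsilon_m\overline{\epsilon_{m+h}}$ is a constant multiple of
$e^{\mp4\pi ihm/A}$. Its sum over any $A$ consecutive values of $m$ in
that range vanishes. There are $2Q$ such intervals, and only $O(hQ)$
values of $m$ belong to none of these ranges. So all partial sums of
$\epsilon_m\overline{\epsilon_{m+h}}$ are $O(Q(A+h))=o(n)$.

The function $G$ has bounded variation. Summation by parts now shows
that \eqref{e.corr} tends to $0$, which equals
$\int(p_1+ip_2)^hp_3^r\,d\sigma$. The image of $\mu$ is therefore
$\sigma$, and $\mu$ is the Liouville measure. This completes the proof
of Theorem \ref{t.main}. \qed

\begin{thebibliography}{99}

\bibitem{Bo} J.~Bourgain, \emph{Applications of the spaces of
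homogeneous polynomials to some problems on the ball algebra}, Proc.
Amer. Math. Soc. \textbf{93} (1985), 277--283.

\bibitem{BL} N.~Burq and G.~Lebeau, \emph{Injections de Sobolev
probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{46} (2013), 917--962.

\bibitem{DR} F.~Dai and J.~Ran, \emph{Uniformly bounded real
orthonormal bases of spherical harmonics and spherical polynomials},
arXiv:2612.12442.

\bibitem{DZ} C.~Demeter and R.~Zhang, \emph{On the $N$-set occupancy
problem}, arXiv:2403.10678.

\bibitem{Ge} J.~L.~Gerver, \emph{Long walks in the plane with few
collinear points}, Pacific J. Math. \textbf{83} (1979), 349--355.

\bibitem{Han} X.~Han, \emph{Spherical harmonics and point
configurations on the sphere}, arXiv:2209.03403.

\bibitem{HY} M.~Hata and M.~Yamaguti, \emph{The Takagi function and
its generalization}, Japan J. Appl. Math. \textbf{1} (1984), 183--199.

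\bibitem{HWZZ} M.~He, P.~Wang, F.~Zhang and Z.~Zhu, \emph{Uniformly
bounded real spherical harmonic bases in dimensions three and higher},
arXiv:2611.41316.

\bibitem{IS} H.~Iwaniec and P.~Sarnak, \emph{$L^\infty$ norms of
eigenfunctions of arithmetic surfaces}, Ann. of Math. \textbf{141}
(1995), 301--320.

\bibitem{Ko} S.~Korsky, \emph{North-east lattice paths with few
collinear vertices}, arXiv:2607.02832.

\bibitem{TZ} J.~A.~Toth and S.~Zelditch, \emph{Riemannian manifolds
with uniformly bounded eigenfunctions}, Duke Math. J. \textbf{111}
(2002), 97--132.

\bibitem{VK} J.~M.~VanderKam, \emph{$L^\infty$ norms and quantum
ergodicity on the sphere}, Internat. Math. Res. Notices (1997), no.~7,
329--347.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Graduate
Studies in Mathematics \textbf{138}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
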